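\documentclass[aps,prb,onecolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}

\begin{document}
\title{Non-Markovian to Markovian Transition with One Holstein Phonon Mode and Its Minimal Heating Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a closed single-site Holstein model can be driven into a Markovian regime, and we determine the energy this requires. The dynamics is called Markovian when no experiment on the electron at a given time resolution, however long and adaptive, distinguishes it from Lindblad dephasing at a rate $\gamma$. No linear or quadratic drive of the phonon achieves this. An explicit time-periodic anharmonic drive does, at every nonzero coupling: at multiples of the period $\tau$ the memory vanishes exponentially. This gives a crossover from reversible power-law decay to Markovian exponential decay. Over all drives, the smallest growth rate of the phonon number compatible with the transition is exactly $h[(1-e^{-\gamma\tau})/2]/\tau$, where $h$ is the binary entropy. The transition also occurs in continuous time, against polynomially many interventions at arbitrary instants. The minimal phonon number is then $\exp[\Theta(t\ln t)]$.
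\end{abstract}

\maketitle

\section{Introduction}

An electron on a molecular site displaces the local vibration and forms a small polaron \cite{Holstein}. With a continuum of vibrations, this displacement can destroy the electronic coherence irreversibly. With one undriven mode, the coherence returns after every vibrational period \cite{Mahan}.

Wu \cite{Wu} proposed that a drive can take the single-site, single-mode model from a non-Markovian to a Markovian regime while the total evolution stays unitary. The evidence is a numerical crossover from power-law to exponential decay under a linear force. However, the decay of the displacement is inherited from the force, and the density matrix studied there is built from instantaneous ground states. Exponential decay is also weaker than Markovianity, which is a property of all multi-time statistics \cite{Pollock,Lonigro}.

Other environments with one degree of freedom have been studied. An inverted oscillator causes rapid decoherence \cite{BKZ}. A kicked rotor imitates a dephasing bath within a random-phase approximation, supported numerically for finite times in the semiclassical regime \cite{Rossini}. A static environment can give exactly exponential decay \cite{Burgarth}, but not with finite energy and a Hamiltonian bounded below \cite{Nakabayashi}. For abstract devices, Ryb\'ar and Ziman asked when a memory can apply the same channel to each input \cite{Rybar}, and Douglas recently characterized the bath dimension and initial entropy needed for closed repeated use of a channel \cite{Douglas}. Our lower bounds use entropy counting of a kind familiar from that setting and from quantum coding \cite{Schumacher}. The new step is to attain them with one mode, the fixed Holstein coupling, and a time-dependent potential.

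In this paper we establish the transition for all multi-time statistics over an unlimited future, with no weak-coupling or semiclassical limit. Theorem~\ref{nogo} excludes all quadratic drives, including that of Ref.~\cite{Wu}. Theorem~\ref{periodic} gives a periodic anharmonic drive that succeeds. Theorem~\ref{rate} gives the exact minimal heating rate at finite time resolution, and Theorem~\ref{cont} treats continuous time.

\section{Model}

We set $\hbar$ and the phonon frequency to one and write
\begin{equation}
H(t)=\epsilon n+\tfrac12(p^2+x^2)+\lambda nx+H_p(t),
\end{equation}
where $n=c^\dagger c$, $x=(b+b^\dagger)/\sqrt2$ and $\lambda=\sqrt2\,g>0$. As in Ref.~\cite{Wu}, the electron is a two-level system. One may read $n=0$ as occupation of an uncoupled orbital. The phonon starts uncorrelated with the electron, in any state with finite $\langle b^\dagger b\rangle$. A mixed state is purified by an inert auxiliary system.

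A \emph{drive} $H_p(t)$ is deterministic and acts on the phonon alone. It is \emph{quadratic} if it has degree at most two in $x,p$, with locally integrable coefficients or isolated kicks. Reference~\cite{Wu} uses $H_p=\sqrt2f(t)x$. The drives we construct are \emph{local}, meaning
\begin{equation}
H_p(t)=\tfrac12[\Omega(t)^2-1]x^2+\sum_k\delta(t-t_k)V_k(x).
\end{equation}
Here $\Omega>0$ is piecewise constant, the $V_k$ are smooth, and each bounded interval contains finitely many jumps and kicks.

The Markovian reference dynamics has the generator
\begin{equation}
\cL\rho=-i\epsilon[n,\rho]+\tfrac\gamma2(Z\rho Z-\rho),\qquad Z=(-1)^n,\quad\gamma>0.
\end{equation}
It describes phase flips $Z$ at the events of a Poisson process of rate $\gamma/2$. A rotating frame removes $\epsilon$ from both dynamics, so we put $\epsilon=0$.

An \emph{experiment} prepares the electron and an ancilla, applies joint unitaries (interventions) at finitely many prescribed times, and ends in a state $\rho$ of electron and ancilla. Measurements and feedback are included by enlarging the ancilla. Let $\rho^{(t)}$ be the final state when the phonon is disconnected at time $t$ and $\cL$ acts from then on. The memory at time $t$ is
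\begin{equation}
M(t)=\sup_{\rm experiments}\tfrac12\|\rho-\rho^{(t)}\|_1 .
\end{equation}
This is the operational distance between multi-time processes \cite{Chiribella}. Experiments may intervene before $t$ and may last arbitrarily long. We say that \emph{the transition occurs} if $M(t)\to0$. For $t'\ge t$, both $\rho$ and $\rho^{(t')}$ lie within $M(t)$ of $\rho^{(t)}$, the latter by contractivity of the trace distance after $t'$. Hence
\begin{equation}\label{mono}
M(t')\le2M(t).
\end{equation}

We use two classes of experiments.
\begin{itemize}
\item At \emph{resolution $\tau$}, the interventions, the final time and the argument of $M$ are multiples of $\tau$. We write $\mu=e^{-\gamma\tau}$.
\item In \emph{continuous time}, all times are arbitrary, with at most $K\ell^q$ interventions in $[\ell-1,\ell)$ for $\ell=1,2,\dots$. Here $K$ and $q$ are positive integers.
\end{itemize}
Heating is measured by $\cN(t)=1+\sup\langle b^\dagger b\rangle$, with the supremum over the experiments of the class and all real times up to $t$. Constants may depend on the parameters and the initial phonon state, but never on the experiment.

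\section{Results}

\subsection{Polaronic shift under quadratic drives}

A linear force moves the $n=0$ and $n=1$ wave packets by the same amount. For the vacuum, the coherence factor therefore keeps its undriven modulus $e^{-g^2(1-\cos t)}$ \cite{Mahan}, whatever $f(t)$ is. Parametric drives do change the relative shift, but they cannot remove the memory.

\begin{theorem}\label{nogo}
For every quadratic drive, every resolution $\tau$ and all $t$,
\[
M(t)\ge\tfrac12\min(\mu,\,1-\mu^2)>0 .
\]
\end{theorem}

\begin{proof}
In the interaction picture of the driven phonon, $x(t)$ is affine in $x$ and $p$. The propagator over the $k$th interval of length $\tau$ is thus $1$ for $n=0$ and a displacement $W_k=e^{i\phi_k}e^{-i(u_kx+v_kp)}$ for $n=1$. By swapping the electronic state into the ancilla, an experiment can keep the site empty except in chosen intervals after $t$.

Suppose that $(u_k,v_k)$ is unbounded. Along a subsequence, $\langle W_k\rangle\to0$ by the Riemann--Lebesgue lemma for density operators \cite{Werner}. Expose $(|0\rangle+|1\rangle)/\sqrt2$ during interval $k$ only. Its coherence factor tends to $0$, while $\cL$ gives $\mu$. Hence $M(t)\ge\mu/2$.

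Otherwise a subsequence of $(u_k,v_k,e^{i\phi_k})$ converges, and $W_k$ converges strongly along it. Expose the same state during interval $k$, exchange its two levels, and expose it during a later interval $l$ of the subsequence. The coherence factor $\langle W_k^\dagger W_l\rangle$ tends to $1$, while $\cL$ gives $\mu^2$. Hence $M(t)\ge(1-\mu^2)/2$.
\end{proof}

\subsection{Effect of kicks and frequency jumps on the boson operators}

An anharmonic kick converts the polaronic shift into a position-dependent phase. We combine this with squeezing by frequency jumps \cite{Janszky}, arranged so that the coupling, which is always on, leaves no residual shift. Let $D$ be the dilation $(x,p)\mapsto(2x,p/2)$.

\begin{lemma}\label{prim}
Let $k\ge0$ be an integer, $\Omega\ge4\pi(2k+1)/\tau$ and $a=2\lambda/\Omega^2$. For every smooth $V$, a local drive of duration $\tau$ has, up to a global phase, the propagator
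\begin{equation}\label{step}
D^k\,e^{-in\theta(x)},\qquad\theta(x)=V(x)-V(x+a).
\end{equation}
If $V'$ is bounded, the total state obeys $\|x\Psi\|+\|p\Psi\|\le C(1+\|x\Psi_{\rm in}\|+\|p\Psi_{\rm in}\|+\|V'\|_\infty)$ throughout the interval, with $C$ independent of $V$.
\end{lemma}

\begin{proof}
At frequency $\Omega$ the oscillator is centered at $-n\lambda/\Omega^2$. Up to an $n$-dependent phase, half a period is the reflection $\Pi_n:(x,p)\mapsto(-x-na,-p)$. Kick with $V(x)$, wait half a period, kick with $-V(-x)$, and wait another half period. This \emph{phase gate} equals
\begin{equation}
\Pi_n\,e^{iV(-x)}\,\Pi_n\,e^{-iV(x)}=e^{iV(x+na)-iV(x)}=e^{-in\theta(x)} .
\end{equation}

For the dilation, apply a quarter period at $2\Omega$, a quarter period at $\Omega$, and a half period at $2\Omega/\sqrt3$. With $\xi=-n\lambda/(4\Omega^2)$, the three centers are $\xi$, $4\xi$ and $3\xi$. Therefore
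\begin{equation}
(x,p)\mapsto\Big(\xi+\frac p{2\Omega},\,-2\Omega(x-\xi)\Big)
\mapsto\Big(6\xi-2x,\,3\Omega\xi-\frac p2\Big)
\mapsto\Big(2x,\,\frac p2+n\zeta\Big),
\end{equation}
where $\zeta=3\lambda/(4\Omega)$. A phase gate with potential $-\zeta x(x-a)/(2a)$ has $\theta=\zeta x$ and removes the term $n\zeta$. A unitary is determined up to a phase by its action on $x$ and $p$, so this gives $D$ up to an $n$-dependent phase. It takes less than $4\pi/\Omega$.

One gate and $k$ dilations take at most $\tau/2$. Fill the remaining time $s$ with one full period at frequency $2\pi/s$. The accumulated $n$-dependent phase does not depend on $V$. We cancel it by adding a fixed linear term to the kick potential, which shifts $\theta$ by a constant.

Apart from the two kicks containing $V$, the evolution consists of fixed affine maps of $(x,p)$. Each of those kicks adds at most $\|V'\|_\infty+C$ to $\|p\Psi\|$. This proves the bound.
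\end{proof}

\section{Dynamics of reduced density matrix}

Let $y$ be a multiple of the displacement $x$. Let $\varrho(y)$ be $|\Psi(y)\rangle\langle\Psi(y)|$ with the inert system traced out, so that electron and ancilla are in the state $\int\varrho(y)\,dy$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{var}
v(\varrho):=\int\|\varrho'(y)\|_1\,dy\le2\|\partial_y\Psi\| .
\end{equation}
Interventions leave $v$ unchanged.

\subsection{Transition under a periodic drive}

\begin{theorem}\label{periodic}
Let $g,\gamma,\tau>0$ and $\kappa=\sqrt{1-\mu}$. Repeat the drive of Lemma~\ref{prim} periodically, with $k=3$ and
\[
V(x)=\arcsin[\kappa\sin(\pi x/a)].
\]
Then $\cN(t)$ is finite for all $t$, and at resolution $\tau$
\begin{equation}\label{mem}
M(m\tau)\le\frac a2\,\langle p^2\rangle_0^{1/2}\,r^m,\qquad r=\frac{1+\pi\kappa}8<0.52 .
\end{equation}
\end{theorem}

\begin{proof}
The derivative $V'$ is bounded, so $\cN$ is finite by Lemma~\ref{prim}. Put $y=x/(2a)$. Then $\theta(y)=2\arcsin(\kappa\sin2\pi y)$ has period one, and
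\begin{equation}\label{theta}
\cos\theta(y)=\mu+\kappa^2\cos4\pi y,\qquad\theta(y+\tfrac12)=-\theta(y),\qquad|\theta'|\le4\pi\kappa .
\end{equation}
Sum $\varrho$ over integer translates to obtain a function on the circle. This does not increase $v$. One period then acts as
\begin{equation}
(\mathcal T\varrho)(y)=\frac18\sum_{l=0}^7e^{-in\theta(y_l)}\varrho(y_l)\,e^{in\theta(y_l)},\qquad y_l=\frac{y+l}8 .
\end{equation}
The values $\cos4\pi y_l$ sum to zero, and $\sin\theta(y_l)$ cancels between $l$ and $l+4$. Hence $\frac18\sum_le^{\pm i\theta(y_l)}=\mu$ for every $y$. On constant functions, $\mathcal T$ therefore equals $e^{\tau\cL}$. Interventions also preserve constancy, so a constant $\varrho$ follows the Markovian dynamics exactly in every experiment.

Write $\varrho=\bar\varrho+\Delta$, where $\bar\varrho$ is the mean. Then
\begin{equation}\label{poinc}
\int_0^1\|\Delta\|_1dy\le\int_{-1/2}^{1/2}ds\int_0^1\|\varrho(y)-\varrho(y+s)\|_1dy\le\frac{v(\varrho)}4 .
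\end{equation}
Only $\mathcal T\Delta$ depends on $y$. Differentiating it and using $\|[n,\Delta]\|_1\le\|\Delta\|_1$ gives an estimate of Lasota--Yorke type \cite{LY},
\begin{equation}
v(\mathcal T\varrho)\le\frac18\int_0^1\big(|\theta'|\,\|\Delta\|_1+\|\Delta'\|_1\big)dy\le r\,v(\varrho).
\end{equation}
By Eq.~\eqref{var}, $v\le4a\langle p^2\rangle_0^{1/2}r^m$ at time $m\tau$. From then on, $\bar\varrho$ evolves into $\rho^{(m\tau)}$. Neither $\mathcal T$ nor an intervention increases the integrated trace norm of the remainder. Thus $\frac12\|\rho-\rho^{(m\tau)}\|_1\le v/8$ by Eq.~\eqref{poinc}.
\end{proof}

We can now realize the crossover proposed in Ref.~\cite{Wu}. Start from the vacuum. For $m_c$ periods use Eq.~\eqref{step} with $\theta=sx^2$, $s>0$, which comes from a cubic $V$, and no dilation. A Gaussian integral gives the coherence factor
\begin{equation}
\chi(m\tau)=\langle e^{-imsx^2}\rangle=(1+ims)^{-1/2},\qquad m\le m_c .
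\end{equation}
This power law is non-Markovian. Exchanging the levels at $m\tau$ restores the full coherence at $2m\tau$ whenever $2m\le m_c$.

Append $k$ dilations to the last of these periods, and start the periodic drive at $t_c=m_c\tau$. In every experiment, $\langle p^2\rangle^{1/2}\le2^{-k}(1+2sm_c)/\sqrt2$ at $t_c$. The proof above needs only such a bound. Hence $M(t_c+m\tau)\le\eta r^m$, where $\eta$ can be made arbitrarily small by increasing $k$. In particular $|\chi(t_c+(m+1)\tau)-\mu\chi(t_c+m\tau)|\le2\eta r^m$. If $\mu>r$, which holds for $\gamma\tau\le\frac12$, summation gives
\begin{equation}
\big|e^{\gamma m\tau}\chi(t_c+m\tau)-\chi(t_c)\big|\le\frac{2\eta}{\mu-r}\qquad\text{for all }m\ge0 .
\end{equation}
The late decay is therefore exponential, with a small relative error that is uniform in time.

\subsection{Minimal boson energy}

Let $h(\nu)=-\nu\ln\nu-(1-\nu)\ln(1-\nu)$, and define
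\begin{equation}
\Gamma_c=\frac1\tau\,h\Big(\frac{1-e^{-\gamma\tau}}2\Big).
\end{equation}

\begin{theorem}\label{rate}
Fix $g,\gamma>0$ and a resolution $\tau$.

(a) Every drive for which the transition occurs has $\ln\cN(t)\ge\Gamma_ct-O(t^{1/2})$.

(b) There is a local drive with $M(t)=O(t^{-1/2})$ and $\ln\cN(t)\le\Gamma_ct+O(t^{7/8})$.
\end{theorem}

Thus $\Gamma_c$ is the exact threshold for the heating rate. It depends neither on $g$ nor on the initial state. The bound in (a) already applies to the experiment that refreshes the electron in each period. Since $\Gamma_c\simeq(\gamma/2)\ln[2e/(\gamma\tau)]$ diverges as $\tau\to0$, continuous time must cost more.

\begin{theorem}\label{cont}
Fix $g,\gamma>0$ and $q\ge1$, and consider continuous-time experiments.

(a) Every drive for which the transition occurs has $\ln\cN(t)\ge\frac12\gamma q\,t\ln t-O(t)$.

(b) There is a local drive such that, for every $K$,
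\[
M(t)=O(t^{-1/2}),\qquad\ln\cN(t)\le8\gamma(q+2)\,t\ln t+O(t).
\]

(c) For $q\ge2$, this drive still gives $M(t)\to0$ when any fixed $2\times2$ Hamiltonian $H_e$ is added to $H(t)$ and $-i[H_e,\cdot\,]$ is added to $\cL$.
\end{theorem}

If $H_e$ contains tunneling between the two levels, the limiting dynamics in (c) also relaxes the populations exponentially. Appendix~A proves the lower bounds in both theorems, and Appendix~B constructs the drives.

\section{Conclusion}

One phonon mode with the ordinary Holstein coupling can become a Markovian dephasing bath for all later times, under unitary evolution and with finite energy at each instant. The drive must be anharmonic. When the electron is probed repeatedly, the phonon number must also grow: at least at the exponential rate $\Gamma_c$ at resolution $\tau$, and as $\exp[\Theta(t\ln t)]$ in continuous time. Local drives attain both laws.

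The constructions assume instantaneous kicks and exact timing, and we do not claim stability under errors in the drive. Theorems~\ref{periodic} and \ref{rate} describe the electron only at multiples of $\tau$. The optimal coefficient of $t\ln t$ in Theorem~\ref{cont} remains open.

\section*{Appendix A: Lower bound on the phonon number}

Choose $t_0$ with $M(t_0)\le\frac14$ and allowed times $t_0<t_1<\dots<t_N=t$. Keep the site empty until $t_0$. At each of $t_0,\dots,t_{N-1}$, swap the electron with one half of a fresh Bell pair in the ancilla. The nonzero eigenvalues of $\rho^{(t_0)}$ are then the probabilities of $N$ independent bits with means $\nu_k=[1-e^{-\gamma(t_k-t_{k-1})}]/2$. Under this distribution, the negative logarithm of the eigenvalue has mean and variance
\begin{equation}
S=\sum_kh(\nu_k),\qquad\sigma^2=\sum_k\nu_k(1-\nu_k)\ln^2\frac{1-\nu_k}{\nu_k}.
\end{equation}
By Chebyshev's inequality, the eigenvalues above $e^{-S+2\sigma}$ have total weight at most $\frac14$.

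Let $\Psi$ be the true final vector, and assume $\cN(t)<\infty$. Let $Q$ project onto $b^\dagger b<16\cN(t)$. Its rank is at most $17\cN(t)$, and $\|(1-Q)\Psi\|\le\frac14$ by Markov's inequality. The inert system has a projector $Q_0$ of finite rank $K_0$, independent of $t$, with $\|(1-Q_0)\Psi\|\le\frac14$.

The vector $QQ_0\Psi$ lies within $\frac12$ of $\Psi$. Let $P$ project onto its support on electron and ancilla. Then $\operatorname{rank}P\le17K_0\cN(t)$ and $\Tr P\rho\ge\frac34$. Consequently
\[
\tfrac12\le\Tr P\rho^{(t_0)}\le\tfrac14+17K_0\cN(t)\,e^{-S+2\sigma},
\]
that is,
\begin{equation}\label{lower}
\ln\cN(t)\ge S-2\sigma-\ln(68K_0).
\end{equation}

With spacing $\tau$ we have $S=\Gamma_c(t-t_0)$ and $\sigma=O(t^{1/2})$. With spacing $\ell^{-q}$ in $[\ell-1,\ell)$, that interval contributes $\frac12\gamma q\ln\ell+O(1)$ to $S$ and $O(1+\ln^2\ell)$ to $\sigma^2$. Since $\cN$ is nondecreasing, Theorems~\ref{rate}(a) and \ref{cont}(a) follow.

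Some limit on the rate of interventions is necessary. If $t-t_0>8/\gamma$ is fixed and a uniform spacing tends to zero, then $S-2\sigma\to\infty$, and Eq.~\eqref{lower} forces infinite energy.

\section*{Appendix B: Binary digits of the displacement as a noise source}

The binary digits of a uniform variable are independent fair bits \cite{Kac}. Digits of an oscillator coordinate have also served as a quantum register \cite{Brenner}. We use successive groups of digits to generate the phase flips.

We need a standard rounding fact \cite{HanVerdu}. If a distribution has weight at least $1-\delta$ on $L$ outcomes, then some function of $d$ fair bits reproduces it within total variation distance
\begin{equation}\label{round}
\delta+L2^{-d}.
\end{equation}
To see this, round those $L$ probabilities down to multiples of $2^{-d}$ and assign the remaining weight arbitrarily.

Divide time into blocks ending at $T_j\propto j(j+1)/2$. Block $j$ uses the digits of $y$ at places $d_{j-1}+1,\dots,d_j$ after the binary point, where $d_0=0$ and $d_j-d_{j-1}\ge\sqrt j$. Let $E_j$ be the set of $y$ within $w_j=j^{-2}2^{-d_j}$ of $2^{-d_j}\mathbb Z$. To \emph{smooth} a bounded step function with jumps in $2^{-d_j}\mathbb Z$, we convolve it with a fixed smooth probability density rescaled to $[-w_j,w_j]$. The result is unchanged outside $E_j$ and has derivative $O(j^22^{d_j})$.

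\begin{lemma}\label{digits}
Suppose that the following hold uniformly over the experiments.

(i) At time $T_j$, $\|\partial_y\Psi\|\le Cj^C2^{d_j}$.

(ii) Started from the true state at $T_J$, the true evolution stays within $O(1/J)$ in norm of a controlled evolution, that is, one which conserves $y$ and applies $y$-dependent unitaries to the electron.

(iii) In block $j$ and for $y\notin E_j$, the controlled evolution equals an ideal evolution that depends only on the digits of block $j$. Averaged over fair digits, the ideal evolution through all or part of the block agrees with that of $\cL$ within trace distance $O(j^{-2})$, for every input state.

Then $M(t)=O(t^{-1/2})$.
\end{lemma}

\begin{proof}
We make three replacements from time $T_J$ on. Each changes $\rho$ and $\rho^{(T_{J+1})}$ by $O(1/J)$.

First, pass to the controlled evolution, using (ii). The final state now depends only on $\varrho(y)$ at $T_J$. By (i) and Eq.~\eqref{var}, its variation $v$ obeys $2^{-d_{J+1}}v=O(1/J)$.

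Second, pass to the ideal evolution. Comparing a Riemann sum with its integral gives $\sum_{l\in\mathbb Z}\Tr\varrho(s+l2^{-d_j})\le2^{d_j}+v$ for all $s$. So for $j>J$ the set $E_j$ has probability at most $2w_j(2^{d_j}+v)=O(j^{-2})$. These probabilities sum to $O(1/J)$.

Third, average $\varrho$ over each dyadic cell of length $2^{-d_{J+1}}$. The integrated trace norm of the change is at most $2^{-d_{J+1}}v$.

After these replacements the state at $T_{J+1}$ depends only on the cell. All later digits are fair and independent of the cell and of each other. By (iii), we may replace the later blocks one at a time by the evolution under $\cL$, at total cost $\sum_{j>J+1}O(j^{-2})$. Thus $M(T_{J+1})=O(1/J)$, and Eq.~\eqref{mono} covers the other times.
\end{proof}

\subsection*{Proof of Theorem~\ref{rate}(b)}

Let $\nu=(1-\mu)/2$ and $h=h(\nu)<\ln2$. Block $j$ consists of $j$ periods. Take
\begin{equation}
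d_j-d_{j-1}=\big\lceil(jh+2j^{3/4})/\ln2\big\rceil .
\end{equation}
For $j$ independent bits of mean $\nu$, at most $e^{jh+j^{3/4}}$ strings have probability at least $e^{-jh-j^{3/4}}$. By Hoeffding's inequality, the others have total weight at most $e^{-C'\sqrt j}$ for some $C'>0$. Equation~\eqref{round} therefore supplies functions $z_N(y)\in\{0,1\}$ of the digits of block $j$, one for each period $N$ in the block, whose joint law is within $O(j^{-2})$ of such bits. The ideal evolution applies $Z^{z_N(y)}$ in period $N$. It has the accuracy required in (iii), because $e^{\tau\cL}$ applies $Z$ with probability $\nu$.

We now squeeze just enough to balance position and momentum. Use Lemma~\ref{prim} with a fixed $\Omega$ and zero or one dilation per period, so that
\begin{equation}
k_N=\big\lfloor(N-1)h/(2\ln2)\big\rfloor
\end{equation}
dilations precede period $N$. The variable $y=x/(a2^{k_N})$, taken at the start of period $N$, is conserved. Hence (ii) holds with no error.

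For $N$ in block $j$ we have $N-1\le j(j+1)/2-1\le j(j-1)$, so $k_N\le d_{j-1}$. The shift $x\to x+a$ therefore leaves the digits of block $j$ unchanged. Let $V_N$ be the smoothing of
\[
\frac\pi2\,(-1)^{\lfloor x/a\rfloor}z_N(y).
\]
Then $V_N(x+a)=-V_N(x)$, so $\theta_N=2V_N$. Outside $E_j$ this gives $e^{-in\theta_N}=Z^{z_N}$, which completes (iii).

Each gate adds at most $\|\partial_y\theta_N\|_\infty$ to $\|\partial_y\Psi\|$. Thus $\|\partial_y\Psi\|\le Cj^42^{d_j}$ through block $j$, which is (i). Lemma~\ref{digits} gives the bound on $M$.

At the start of period $N$,
\begin{equation}
\|x\Psi\|\le C2^{k_N},\qquad\|p\Psi\|+\|\partial_xV_N\|_\infty\le Cj^42^{d_j-k_N}.
\end{equation}
Since $d_j\ln2=Nh+O(N^{7/8})$, both bounds are $e^{Nh/2+O(N^{7/8})}$. Lemma~\ref{prim} extends them to all times inside the period. Squaring gives the bound on $\cN$. \qed

\subsection*{Proof of Theorem~\ref{cont}(b) and (c)}

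Let $T_j=j(j+1)/2$. Block $j$ has duration $j$ and contains at most $Kj^{2q+1}$ interventions. Divide it into slots of length $1/B_j$, and take
\begin{equation}
B_j=j^{2q+3},\qquad d_j-d_{j-1}=\lceil\gamma j\log_2(jB_j+1)\rceil+j,\qquad\Omega_j=2\pi B_j4^{d_j}.
\end{equation}
The frequency is $\Omega_j$ throughout the block, so each slot holds a whole number of periods. We use no dilations and set $y=x$.

\emph{The flips.} For a Poisson process of rate $\gamma/2$, record the parity of the number of events in each slot. By the Chernoff bound, the block has more than $\gamma j$ events with probability at most $e^{-\gamma j/6}$. At most $(jB_j+1)^{\gamma j}$ parity patterns have $\gamma j$ or fewer ones. By Eq.~\eqref{round}, the digits of block $j$ define bits $z(x)$, one per slot, whose joint law is within $e^{-\gamma j/6}+2^{-j}$ of that of the parities.

\emph{The drive.} For each slot let $\vartheta$ be the smoothing of $\pi z$, and choose $V$ with $V'=-\Omega_j^2\vartheta/(2\lambda)$. Kick with $V(x)$ at the start of the slot and with $-V(-x)$ half a period later. Let $s$ be the time since the start of the slot, and let $I(s)$ equal $1$ between the two kicks and $0$ otherwise. The uncoupled phonon evolves as
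\begin{equation}\label{heis}
\begin{aligned}
x(s)&=x\cos\Omega_js+\Omega_j^{-1}[p-I(s)V'(x)]\sin\Omega_js,\\
p(s)&=-\Omega_jx\sin\Omega_js+[p-I(s)V'(x)]\cos\Omega_js,
\end{aligned}
\end{equation}
and returns to $(x,p)$ at the end of the slot. In the interaction picture of this motion, the exact Hamiltonian is
\begin{equation}\label{HI}
H_I=n\Big[\frac{\Omega_j}2I(s)\,\vartheta(x)\sin\Omega_js+\lambda x\cos\Omega_js+\frac\lambda{\Omega_j}\,p\sin\Omega_js\Big].
\end{equation}
The first term is a pulse of area $\vartheta(x)$. We take it as the controlled evolution of Lemma~\ref{digits}, and obtain the ideal evolution by replacing $\vartheta$ with $\pi z$. Below, $\Psi$ is the interaction-picture state.

\emph{Condition (i).} The norms $\|x\Psi\|$ and $\|p\Psi\|$ grow at rates at most $\|[H_I,x]\|$ and $\|[H_I,p]\|$. Interventions do not change them. Hence, through block $j$,
\begin{equation}\label{norms}
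\|x\Psi\|\le C+\lambda T_j,\qquad
\|p\Psi\|\le C+\lambda T_j+\sum_{\rm slots}\|\vartheta'\|_\infty\le Cj^C2^{d_j}.
\end{equation}

\emph{Condition (ii).} By Duhamel's formula, dropping the last term of Eq.~\eqref{HI} in block $j$ changes the state by at most $j\lambda\Omega_j^{-1}\sup\|p\Psi\|$. The other two terms commute at all times. Between consecutive interventions in the block, the second contributes a phase of modulus at most $2\lambda|x|/\Omega_j$. Dropping it therefore costs at most $2\lambda(Kj^{2q+1}+1)\Omega_j^{-1}\sup\|x\Psi\|$. Equation~\eqref{norms} also holds for the truncated evolutions, so both errors are at most $Cj^C2^{-d_j}$. Their sum over $j>J$ is $O(1/J)$.

\emph{Condition (iii).} Couple the bits $z$ optimally to the Poisson parities, and suppose that they agree. In a slot without an intervention or the final readout, the pulse and the Poisson flips both multiply to $Z^z$. In any other slot both evolutions are trivial, unless the slot contains a Poisson event. The trace distance is therefore at most
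\[
e^{-\gamma j/6}+2^{-j}+(Kj^{2q+1}+1)\frac\gamma{2B_j}=O(j^{-2}).
\]
Lemma~\ref{digits} now gives $M(t)=O(t^{-1/2})$.

\emph{The energy.} We have $\|V'\|_\infty\le\pi\Omega_j^2/(2\lambda)$. Equations~\eqref{heis} and \eqref{norms} then give $\cN(t)\le C\Omega_j^4$ for $t$ in block $j$. There $t=j^2/2+O(j)$, so $d_j\ln2\le\gamma(q+2)\,t\ln t+O(t)$. This proves (b).

\emph{Adding $H_e$.} On an interval of length $\delta$, replace $H_e$ by one intervention $e^{-i\delta H_e}$ at a uniformly random time, as in randomized simulation \cite{Berry}. The averaged channel and the exact channel have the same Dyson expansion through first order in $H_e$. All other propagators are trace-norm contractions, so the two differ by $O(\delta^2\|H_e\|^2)$. This holds with the phonon present and with $\cL$.

Take $\delta=1/(K'\ell^2)$ in $[\ell-1,\ell)$, with $K'$ a positive integer. The total error in $\rho$ and in $\rho^{(t)}$ is $O(1/K')$. For $q\ge2$, each realization of the random times is an allowed experiment with $K$ replaced by $K+K'$. Part (b) gives $\limsup_{t\to\infty}M(t)=O(1/K')$. Since $K'$ is arbitrary, (c) follows. \qed

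\end{document}
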